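\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumptions}{Assumptions}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\tmax}{t_{\max}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calF}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\calT}{\mathcal T}
\newcommand{\TT}{\bm T}
\newcommand{\vecu}{\bm u}

\title{Sharp error estimates for splitting integrators for\\ abstract semilinear boundary coupled systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Csom\'os, Farkas and Kov\'acs proved the error bound $C\tau|\log\tau|$ for a Lie splitting of parabolic semilinear boundary coupled systems with bounded feedback. We obtain the optimal bound $C\tau$ under weaker hypotheses, and we extend the analysis to unbounded feedback. For dynamic boundary conditions, where first order was expected, the order turns out to be exactly $1/2$ for every smooth solution whose Laplacian does not vanish identically on the boundary. A modified method, which still separates bulk and surface, removes this order reduction. It has order one for all initial values in the domain of the generator, and it has multistep versions of every order.
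\end{abstract}

\section{Introduction}

This paper determines the order of convergence of the splitting integrator of Csom\'os, Farkas and Kov\'acs \cite{CFK}, for bounded and for unbounded feedback. The systems in question are
\begin{equation}\label{eq:main}
\begin{cases}
\dot u(t)=A_mu(t)+\calF_1(t,u(t),v(t)), & u(0)=u_0\in E,\\
\dot v(t)=Bv(t)+\calF_2(t,u(t),v(t)), & v(0)=v_0\in F,\\
Lu(t)=v(t),
\end{cases}
\end{equation}
for $0<t\le\tmax$. The Banach spaces $E$ and $F$ carry the bulk and the surface variable, and $L$ plays the role of a trace. Boundary feedback systems \cite{CENN} have this form. So do parabolic equations with dynamic boundary conditions \cite{KL}. There the feedback is unbounded, because $\calF_2$ contains the normal derivative of $u$.

The Lie splitting was introduced for $\calF=(\calF_1,\calF_2)=0$ by Csom\'os, Ehrhardt and Farkas \cite{CEF}. They bounded its error by $C\tau|\log\tau|$ for $v_0\in\dom(B^2)$. The main theorem of \cite{CFK} gives the same bound for semilinear problems. It requires $\calF$ to be Lipschitz on $E\times F$ near the solution, $\calF_2$ to be Lipschitz into $\dom(B)$, and both $v$ and $\calF_2(u,v)$ to be bounded in $\dom(B^2)$. Unbounded feedback was left open in \cite{CFK}, although the experiments reported there suggested first order in that case too.

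Other bulk--surface splittings for dynamic boundary conditions were analysed by Altmann, Kov\'acs and Zimmer \cite{AKZ} (order one) and by Altmann and Zimmer \cite{AZ} (order two, with experiments for higher order). These results concern finite element discretisations and need the restriction $\tau\le ch$, where $h$ is the mesh width.

We prove the following.
\begin{itemize}
\item Under the hypotheses of \cite{CFK} the error is $O(\tau)$. The Lipschitz condition into $\dom(B)$ is not needed, and $\dom(B^2)$ can be replaced by $\dom(B)$. This is a special case of Theorem~\ref{thm:Lie}, which also covers unbounded feedback. Neither the rate nor the space $\dom(B)$ can be improved (Proposition~\ref{prop:sharp}).
\item For dynamic boundary conditions the expected first order is false in general. For a smooth solution $u$ the order is one if $\Delta u$ vanishes on the boundary, and exactly $1/2$ otherwise (Theorem~\ref{thm:dyn}).
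\item A modified splitting has order one for unbounded feedback, with no assumption on the solution except that it starts in the domain of the generator. Its $p$-step version has order $p$ for solutions that are smooth in time (Theorem~\ref{thm:mod}).
\end{itemize}
Like \cite{CFK}, we discretise only time and solve the linear subproblems exactly. No condition linking $\tau$ to a spatial scale occurs. Fully discrete schemes are not analysed here.

The logarithm in \cite{CEF,CFK} comes from adding the norms of the propagated local errors. We add the errors first and use the cancellation in the resulting discrete convolution of two analytic semigroups. This also isolates the one term that can reduce the order. Summation by parts is a known device for exponential and Lawson methods \cite{HO05,CR}, and order reduction caused by incompatible boundary values is familiar from \cite{FOS,EO}. The modified method is built from exponential multistep formulas \cite{CP,HO10}. As in \cite{AKZ,AZ}, its bulk step uses a discrete time derivative of the boundary data. For exponential integrators with prescribed boundary data see \cite{AO}.

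Section~\ref{sec:setting} contains the framework, the methods and the main results. Section~\ref{sec:prep} provides the estimates used in Section~\ref{sec:proof} to prove Theorems~\ref{thm:Lie} and~\ref{thm:mod}. Section~\ref{sec:sharp} is devoted to lower bounds and proves Theorem~\ref{thm:dyn}.

\section{Setting and the numerical methods}\label{sec:setting}

Let $E$ and $F$ be real or complex Banach spaces, and let $X=E\times F$ carry the sum norm. Norms without a subscript are those of $E$, $F$ or $X$. We write $t_n=n\tau$. The constants $C,c>0$ never depend on $\tau$ or on the time indices, and $O_Z(\epsilon)$ denotes an element of norm at most $C\epsilon$ in the space $Z$.

\subsection*{General framework}

We assume the conditions of \cite{CFK}, except that $B$ need not be invertible.
\begin{enumerate}
\item[(i)] $A_m\colon\dom(A_m)\subseteq E\to E$ is linear, $L\colon\dom(A_m)\to F$ is linear, surjective and bounded for the graph norm, and $\binom{A_m}{L}$ is closed.
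\item[(ii)] $A_0=A_m|_{\ker L}$ is invertible and generates a bounded analytic $C_0$-semigroup $T_0$ on $E$.
\item[(iii)] $B$ generates a bounded analytic $C_0$-semigroup $S$ on $F$.
\end{enumerate}
We use the following facts from \cite[Lemma~2.2, Theorem~2.7, Corollary~2.8]{CENN}. The Dirichlet operator $D_0=(L|_{\ker A_m})^{-1}\colon F\to E$ is bounded. The operator $\calA(u,v)=(A_mu,Bv)$, with domain given by $u-D_0v\in\dom(A_0)$ and $v\in\dom(B)$, generates an analytic semigroup $\calT$ on $X$. In the coordinates $(w,v)$, where always
\[
w=u-D_0v,
\]
this semigroup is
\begin{equation}\label{eq:calT}
\begin{pmatrix}T_0(t)&Q_0(t)\\0&S(t)\end{pmatrix},
\qquad Q_0(t)|_{\dom(B)}=-H(t)B,\qquad H(t):=\int_0^tT_0(t-s)D_0S(s)\dd s .
\end{equation}

To admit unbounded nonlinearities we fix intermediate spaces.
\begin{enumerate}
\item[(iv)] $U$ and $W$ are Banach spaces with $\dom(A_0)\hookrightarrow U\hookrightarrow E$ and $\dom(B)\hookrightarrow W\hookrightarrow F$. For some $\alpha\in[0,1)$,
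\[
\|T_0(t)\|_{E\to U}+\|S(t)\|_{F\to W}\le Ct^{-\alpha},\qquad 0<t\le\tmax .
\]
\end{enumerate}
Let $Y=\{(u,v):w\in U,\ v\in W\}$ with the norm $\|w\|_U+\|v\|_W$. The choice $(U,W,\alpha)=(E,F,0)$ is always allowed and gives $Y=X$. Hence \emph{every linear estimate below also holds with $(U,W,Y,\alpha)$ replaced by $(E,F,X,0)$}. Since $T_0$ is exponentially stable by (ii), there is $\kappa>0$ with
\begin{equation}\label{eq:smooth}
\|A_0^iT_0(t)\|_{E\to U}\le Ct^{-\alpha-i}\ee^{-\kappa t},\qquad \|B^iS(t)\|\le Ct^{-i}\qquad(t>0,\ i=0,1,2).
\end{equation}

\begin{example}[Dynamic boundary conditions]\label{ex:dyn}
Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded domain with smooth boundary $\Gamma$ and outer normal $\nu$. Consider
\begin{equation}\label{eq:dyn}
\begin{aligned}
\partial_tu&=\Delta u+f_\Omega(u)+\psi_1&&\text{in }\Omega,\\
\partial_tv&=\Delta_\Gamma v-\partial_\nu u+f_\Gamma(v)+\psi_2,\qquad u=v&&\text{on }\Gamma .
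\end{aligned}
\end{equation}
Here $f_\Omega,f_\Gamma\colon\mathbb R\to\mathbb R$ are locally Lipschitz, and $\psi_1,\psi_2$ are Lipschitz in time with values in $E=L^2(\Omega)$ and $F=L^2(\Gamma)$. As in \cite{CFK}, $A_m=\Delta$, $L$ is the trace, $B=\Delta_\Gamma$, and $-\partial_\nu u$ is included in $\calF_2$. Then $\dom(A_0)=H^2(\Omega)\cap H^1_0(\Omega)$, and $D_0$ is the harmonic extension.

The trace inequality $\|x|_\Gamma\|^2\le C\|x\|\,\|x\|_{H^1}$, applied to $\nabla x$, and Agmon's inequality give
\[
\|\partial_\nu x\|+\|x\|_{L^\infty}\le C\|x\|^{1/4}\|A_0x\|^{3/4},\qquad x\in\dom(A_0).
\]
Therefore the real interpolation space $U=(E,\dom(A_0))_{3/4,1}$ embeds into $L^\infty(\Omega)$, and $\partial_\nu$ extends to a bounded operator $U\to F$; see \cite[Section~1.2]{Lun}. Take $W=H^{3/2}(\Gamma)$, so that $W\hookrightarrow L^\infty(\Gamma)$ and $D_0\colon W\to H^2(\Omega)$ is bounded. Then (iv) holds with $\alpha=3/4$, and $\calF\colon[0,\tmax]\times Y\to X$ is Lipschitz on bounded sets.
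\end{example}

\subsection*{The abstract semilinear problem}

Let $\vecu=(u,v)\in C([0,\tmax];Y)$ be a mild solution of \eqref{eq:main}, that is,
\begin{equation}\label{eq:voc}
\vecu(t)=\calT(t)\vecu_0+\int_0^t\calT(t-s)f(s)\dd s,\qquad f(t)=(f_1(t),f_2(t)):=\calF(t,\vecu(t)).
\end{equation}
A \emph{weight} is a nonnegative function $\omega\in L^1(0,\tmax)$ with
\[
\int_0^t(t-s)^{-\alpha}\omega(s)\dd s\le Ct^{-\alpha},\qquad 0<t\le\tmax .
\]
Bounded nonnegative functions and $s^{-\alpha}$ are weights, and so are sums of weights. For $\alpha=0$ every nonnegative integrable function is a weight.

\begin{assumptions}
Each theorem will specify which of the following conditions it uses.
\begin{enumerate}
\item[(H1)] $\calF\colon[0,\tmax]\times\Sigma\to X$ is Lipschitz continuous for the norm of $Y$. Here $\Sigma\subseteq Y$ is the union of the closed balls of some radius $R>0$ around the points $\vecu(t)$.
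\item[(H2)] $v_0\in\dom(B)$, and $\|f(t)-f(s)\|\le\int_s^t\omega$ for $s\le t$, with a weight $\omega$.
\item[(H3)] $f_2(t)\in\dom(B)$ and $\|Bf_2(t)\|\le\omega(t)$ for almost every $t$, with a weight $\omega$.
\end{enumerate}
\end{assumptions}

If $\vecu_0\in\dom(\calA)$, then (H2) follows from (H1); see Lemma~\ref{lem:reg}. If $v$ is the primitive of an integrable function $\dot v$, then
\begin{equation}\label{eq:w}
w(t)=T_0(t)w_0+\int_0^tT_0(t-s)g(s)\dd s,\qquad g:=f_1-D_0\dot v .
\end{equation}
Indeed, \eqref{eq:voc} is equivalent to $\vecu(t)=\vecu_0+\calA\int_0^t\vecu+\int_0^tf$. The first component of this identity says $w(t)=w_0+A_0\int_0^tw+\int_0^tg$, which is equivalent to \eqref{eq:w}. Under (H2) and (H3),
\begin{equation}\label{eq:Bv}
Bv(t)=S(t)Bv_0+\int_0^tS(t-s)Bf_2(s)\dd s ,
\end{equation}
so $\dot v=Bv+f_2$ and $g$ are continuous.

\subsection*{The numerical methods}

Write $\calF^j=\calF(t_j,\vecu_j)$ and $u_n=w_n+D_0v_n$. The Lie splitting of \cite{CFK} is
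\begin{equation}\label{eq:Lie}
\begin{aligned}
v_n&=S(\tau)\big(v_{n-1}+\tau\calF_2^{n-1}\big),\\
w_n&=T_0(\tau)\big(w_{n-1}+\tau\calF_1^{n-1}-\tau D_0(\calF_2^{n-1}+Bv_n)\big).
\end{aligned}
\end{equation}
Thus $\vecu_n=\TT(\vecu_{n-1}+\tau\calF^{n-1})$ with a linear operator $\TT=\TT(\tau)$. By induction, $\TT^k$ is given in the coordinates $(w,v)$ by
\begin{equation}\label{eq:Tk}
\begin{pmatrix}T_0(t_k)&V_k\\0&S(t_k)\end{pmatrix},\qquad V_k=-\tau\sum_{j=1}^kT_0(t_{k+1-j})D_0BS(t_j).
\end{equation}

We now define the modified method with $p\ge1$ steps. Let $\Phi_n$ be the polynomial of degree less than $p$ with $\Phi_n(t_j)=\calF^j$ for $n-p\le j\le n-1$. Let $\Lambda_n$ be the polynomial of degree at most $p$ with $\Lambda_n(t_j)=v_j$ for $n-p\le j\le n$. For $n\ge p$ compute, in this order,
\begin{equation}\label{eq:mod}
\begin{aligned}
v_n&=S(\tau)v_{n-1}+\int_{t_{n-1}}^{t_n}S(t_n-s)\Phi_{n,2}(s)\dd s,\\
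w_n&=T_0(\tau)w_{n-1}+\int_{t_{n-1}}^{t_n}T_0(t_n-s)\big(\Phi_{n,1}(s)-D_0\dot\Lambda_n(s)\big)\dd s .
\end{aligned}
\end{equation}
A step consists of one linear surface problem followed by one linear bulk problem with Dirichlet data $\Lambda_n$. For $p=1$, with $\varphi_1(z)=(\ee^z-1)/z$, it reads
\[
v_n=S(\tau)v_{n-1}+\tau\varphi_1(\tau B)\calF_2^{n-1},\qquad
w_n=T_0(\tau)w_{n-1}+\varphi_1(\tau A_0)\big(\tau\calF_1^{n-1}-D_0(v_n-v_{n-1})\big).
\]

\subsection*{The main results}

Let $e_n=\vecu(t_n)-\vecu_n$, with $e_0=0$. Each theorem asserts that there is $\tau_0>0$ such that, for $\tau\le\tau_0$, the method is well defined and the estimates hold for $0<t_n\le\tmax$.

\begin{theorem}\label{thm:Lie}
Assume (H1)--(H3). Let $\sigma\in[0,\alpha]$ be such that
\begin{equation}\label{eq:compat}
\|A_0^iT_0(s)g(t)\|_U\le Cs^{-\sigma-i}\qquad(s>0,\ 0\le t\le\tmax,\ i=0,1,2);
\end{equation}
the value $\sigma=\alpha$ always qualifies. Then the Lie splitting \eqref{eq:Lie} satisfies
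\[
\|e_n\|\le C\tau^{1-\sigma},\qquad \|e_n\|_Y\le C\big(\tau^{1-\sigma}+\tau t_n^{-\alpha}\big).
\]
In particular, if $Y=X$, then $\|\vecu(t_n)-\vecu_n\|\le C\tau$.
\end{theorem}

The last statement improves the main theorem of \cite{CFK}, whose setting is $Y=X$ with $B$ invertible. Condition (A1) of \cite{CFK} is (H1). Conditions (A3) and (A5) there require that $B^2v$ is bounded and that $f'\in L^1$, and they imply (H2). Condition (A4), that $B^2f_2$ is bounded, implies (H3). Condition (A2), the Lipschitz continuity of $\calF_2$ into $\dom(B)$, is not used.

\begin{theorem}\label{thm:dyn}
In Example~\ref{ex:dyn}, let $u\in C^\infty(\overline\Omega\times[0,\tmax])$ be a solution, and apply the Lie splitting \eqref{eq:Lie}. If $\Delta u=0$ on $\Gamma\times[0,\tmax]$, then $\max_n\|e_n\|\le C\tau$. Otherwise
\[
c\,\tau^{1/2}\le\max_n\|e_n\|\le C\,\tau^{1/2}.
\]
\end{theorem}

\begin{theorem}\label{thm:mod}
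Assume (H1), and apply the modified method \eqref{eq:mod}.
\begin{enumerate}
\item[(a)] Let $p=1$. If $\vecu_0\in\dom(\calA)$, or more generally if (H2) holds, then
\[
\|e_n\|+t_n^\alpha\|e_n\|_Y\le C\tau .
\]
\item[(b)] Let $p\ge1$, $f\in C^p([0,\tmax];X)$ and $v\in C^{p+1}([0,\tmax];F)$. If the starting values satisfy $\|e_j\|_Y\le C\tau^p$ for $j<p$, then
\[
\|e_n\|+t_n^\alpha\|e_n\|_Y\le C\tau^p .
\]
\end{enumerate}
\end{theorem}

For problem \eqref{eq:dyn}, part (a) gives order one whenever $u_0\in H^2(\Omega)$ and $v_0=u_0|_\Gamma\in H^2(\Gamma)$. Part (b) gives order $p$ for every smooth solution.

\section{Preparatory results}\label{sec:prep}

We often use the elementary bounds $\int_{t_{k-1}}^{t_k}s^{-\alpha}\dd s\le C\tau t_k^{-\alpha}$ and $\sum_{i=1}^kt_i^{-\alpha}\le Ckt_k^{-\alpha}$.

\begin{lemma}\label{lem:quad}
Let $Z$ be a Banach space and $\theta\in[0,1)$. Let $G\in C^2((0,\infty);Z)$ satisfy $\|G^{(i)}(t)\|_Z\le Ct^{-\theta-i}$ for $i=0,1,2$, and put $r_k(G)=\int_{t_{k-1}}^{t_k}(G(s)-G(t_k))\dd s$. Then, for $1\le k\le m$,
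\[
\int_{t_{k-1}}^{t_k}\|G(s)-G(t_k)\|_Z\dd s\le\frac{C\tau t_k^{-\theta}}k,\qquad
\Big\|\sum_{i=k}^mr_i(G)\Big\|_Z\le C\tau t_k^{-\theta}.
\]
\end{lemma}

\begin{proof}
The first estimate follows from the bound on $G$ if $k=1$, and from the bound on $G'$ if $k\ge2$. For $i\ge2$, the error bound of the trapezoidal rule gives
\[
r_i(G)=\tfrac\tau2\big(G(t_{i-1})-G(t_i)\big)+O_Z\big(\tau t_i^{-\theta}i^{-2}\big).
\]
The first terms telescope and the remainders are summable. The term $i=1$ is covered by the first estimate.
\end{proof}

Let $\bar T_k$ and $\bar S_k$ be the mean values of $T_0$ and $S$ over $[t_{k-1},t_k]$. Put
\[
r_k=r_k(T_0)=\tau\big(\bar T_k-T_0(t_k)\big),\qquad \rho_k=\sum_{i\ge k}r_i .
\]
The series converges by \eqref{eq:smooth}, and Lemma~\ref{lem:quad} yields
\begin{equation}\label{eq:rho}
k\|r_k\|_{E\to U}+\|\rho_k\|_{E\to U}\le C\tau t_k^{-\alpha}.
\end{equation}
Since $r_k=\rho_k-\rho_{k+1}$, any $x_0,\dots,x_n\in E$ satisfy
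\begin{equation}\label{eq:Abel}
\sum_{j=0}^{n-1}r_{n-j}x_j=\rho_1x_n-\rho_{n+1}x_0-\sum_{j=0}^{n-1}\rho_{n-j}(x_{j+1}-x_j).
\end{equation}

We call a sequence $(P_k)_{k\ge1}$ in $\calL(E,U)$ \emph{regular}, and a sequence $(q_j)_{j\ge1}$ in $\calL(F)$ \emph{cancelling}, if
\[
\|P_k\|_{E\to U}+k\|P_{k+1}-P_k\|_{E\to U}\le Ct_k^{-\alpha},\qquad j\|q_j\|+\|q_1+\dots+q_j\|\le C .
\]
By \eqref{eq:smooth} and \eqref{eq:rho}, the sequences
\[
T_0(t_k),\qquad \rho_k/\tau,\qquad \int_0^1\ell(s)T_0(t_k-s\tau)\dd s\quad(\ell\text{ a fixed polynomial})
\]
are regular; the last family includes $\bar T_k$. The sequences
\[
S(t_{j+1})-S(t_j),\qquad \bar S_j-S(t_j),\qquad \tau BS(t_j)
\]
are cancelling. The first one telescopes, and the second is covered by Lemma~\ref{lem:quad}. For the third use $\tau BS(t_j)=S(t_j)-S(t_{j-1})+O_{\calL(F)}(j^{-2})$.

\begin{lemma}\label{lem:conv}
If $(P_k)$ is regular and $(q_j)$ is cancelling, then
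\[
\Big\|\sum_{j=1}^kP_{k+1-j}D_0q_j\Big\|_{F\to U}\le Ct_k^{-\alpha}.
\]
\end{lemma}

\begin{proof}
The sum equals $P_kD_0\sum_{j=1}^kq_j+\sum_{j=1}^k(P_{k+1-j}-P_k)D_0q_j$. The first term has the required bound. For $j\le k/2$ we have $\|P_{k+1-j}-P_k\|_{E\to U}\le Ct_k^{-\alpha}j/k$, so each such summand is at most $Ct_k^{-\alpha}/k$. For $j>k/2$ we have $\|q_j\|\le C/k$, so these summands contribute at most $Ck^{-1}\sum_{i=1}^k(t_i^{-\alpha}+t_k^{-\alpha})\le Ct_k^{-\alpha}$.
\end{proof}

The two methods lead to the following approximations of $H(t_k)$:
\[
H_k=\tau\sum_{j=1}^kT_0(t_{k+1-j})D_0S(t_j),\qquad \bar H_k=\tau\sum_{j=1}^k\bar T_{k+1-j}D_0\bar S_j .
\]
Note that $V_k=-H_kB$ on $\dom(B)$.

\begin{lemma}\label{lem:kernel}
Let $t_{k-1}<t\le t_k\le\tmax$. In the norm of $\calL(F,U)$ we have
\begin{enumerate}
\item[(a)] $\|Q_0(t)\|\le Ct^{-\alpha}$ and $\|V_k\|\le Ct_k^{-\alpha}$;
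\item[(b)] $\|H(t_k)-\bar H_k\|\le C\tau t_k^{-\alpha}$;
\item[(c)] $\|H(t)-H_k-\rho_1D_0S(t)\|\le C\tau t^{-\alpha}$.
\end{enumerate}
In particular, $\|\calT(t)\|_{X\to Y}\le Ct^{-\alpha}$ and $\|\TT^k\|_{X\to Y}\le Ct_k^{-\alpha}$.
\end{lemma}

\begin{proof}
(a) The bound on $V_k$ is Lemma~\ref{lem:conv}. For $y\in\dom(B)$,
\[
-Q_0(t)y=T_0(t)D_0(S(t)-I)y+\int_0^t\big(T_0(t-s)-T_0(t)\big)D_0BS(s)y\dd s .
\]
The $U$-norm of the integrand is at most $Ct^{-\alpha-1}\|y\|$ for $s\le t/2$, and at most $C(t-s)^{-\alpha}t^{-1}\|y\|$ for $s>t/2$. Integrate and use the density of $\dom(B)$.

(b) The function $S-\bar S_j$ has mean zero on $[t_{j-1},t_j]$. Hence, with $i=k+1-j$,
\[
H(t_k)-\bar H_k=\sum_{j=1}^k\int_{t_{j-1}}^{t_j}\big(T_0(t_k-s)-T_0(t_i)\big)D_0\big(S(s)-\bar S_j\big)\dd s .
\]
On this interval $\|S(s)-\bar S_j\|\le C/j$. By Lemma~\ref{lem:quad} the $j$th summand is therefore at most $C\tau t_i^{-\alpha}/(ij)$. Since $ij\ge k$, summation gives the claim.

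(c) We have
\[
\bar H_k-H_k=\tau\sum_{j=1}^k\bar T_{k+1-j}D_0\big(\bar S_j-S(t_j)\big)+\sum_{j=1}^kr_{k+1-j}D_0S(t_j).
\]
The first term has norm at most $C\tau t_k^{-\alpha}$ by Lemma~\ref{lem:conv}. By \eqref{eq:Abel}, the second equals
\[
\rho_1D_0S(t_{k+1})-\rho_{k+1}D_0S(\tau)-\sum_{j=1}^k\rho_{k+1-j}D_0\big(S(t_{j+1})-S(t_j)\big).
\]
Here the last two terms have norm at most $C\tau t_k^{-\alpha}$, by \eqref{eq:rho} and Lemma~\ref{lem:conv}. Moreover,
\[
\|\rho_1D_0(S(t_{k+1})-S(t))\|\le C\tau^{1-\alpha}/k\le C\tau t_k^{-\alpha}.
\]
Together with (b), this proves (c) with $H(t_k)$ in place of $H(t)$. Finally,
\[
H(t_k)-H(t)=\int_t^{t_k}T_0(s)D_0S(t_k-s)\dd s-Q_0(t)\int_0^{t_k-t}S(s)\dd s ,
\]
and by (a) this has norm at most $C\tau t^{-\alpha}$.

The last assertion follows from (a), \eqref{eq:calT} and \eqref{eq:Tk}.
\end{proof}

In particular, the powers of $\TT$ are uniformly bounded on $X$. The stability bound on $X$ in \cite{CFK} contains a factor $1+\log k$. We turn to the stability of the modified method.

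\begin{lemma}\label{lem:stab}
Let $(\vecu_n)$ satisfy \eqref{eq:mod} for $n\ge p$, with $\Phi_n$ replaced by a bounded, piecewise continuous $X$-valued function $\Psi$. Put $\mu=\max_{j<p}\|\vecu_j\|$ and $\eta_i=\sup_{(t_{i-1},t_i)}\|\Psi\|$. Then, for $t_p\le t_n\le\tmax$,
\[
\|\vecu_n\|_Y\le C\mu t_n^{-\alpha}+C\tau\sum_{i=p}^nt_{n+1-i}^{-\alpha}\eta_i .
\]
\end{lemma}

\begin{proof}
Resolve the two recursions. By (iv), the bound holds for $v_n$, and for all contributions to $w_n$ except those containing $\dot\Lambda_i$.

To treat these, put $v_{-1}=0$ and $\nabla v_j=v_j-v_{j-1}$. There are fixed polynomials $\ell_l$ with $\dot\Lambda_i(t_{i-1}+s\tau)=\tau^{-1}\sum_{l=0}^{p-1}\ell_l(s)\nabla v_{i-l}$. So it suffices to bound, for each $l$,
\[
\sum_{j=p-l}^{m}P_{m+1-j}D_0\nabla v_j,\qquad m=n-l,\qquad P_k=\int_0^1\ell_l(s)T_0(t_k-s\tau)\dd s .
\]
Extending this sum down to $j=0$ adds at most $p$ terms, each of which is $O_U(\mu t_n^{-\alpha})$.

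Let $\xi_i=v_i-S(\tau)v_{i-1}$. Then $\|\xi_i\|\le C\mu$ for $i<p$, and $\|\xi_i\|\le C\tau\eta_i$ for $i\ge p$. Moreover $\nabla v_j=\sum_{i=0}^jq_{j+1-i}\xi_i$, where $q_1=I$ and $q_k=S(t_{k-1})-S(t_{k-2})$ for $k\ge2$. This sequence is cancelling. Interchanging the sums and applying Lemma~\ref{lem:conv}, we get
\[
\Big\|\sum_{j=0}^mP_{m+1-j}D_0\nabla v_j\Big\|_U\le C\sum_{i=0}^mt_{m+1-i}^{-\alpha}\|\xi_i\| .
\]
Since $m+1-i\ge(n+1-i)/p$, the assertion follows.
\end{proof}

\begin{lemma}\label{lem:reg}
If (H1) holds and $\vecu_0\in\dom(\calA)$, then (H2) holds with $\omega(s)=Cs^{-\alpha}$.
\end{lemma}

\begin{proof}
By \eqref{eq:voc}, $\|\vecu(\delta)-\vecu_0\|\le C\delta$ and
\[
\vecu(t+\delta)-\vecu(t)=\calT(t)(\vecu(\delta)-\vecu_0)+\int_0^t\calT(t-s)\big(f(s+\delta)-f(s)\big)\dd s .
\]
By Lemma~\ref{lem:kernel} and (H1), the function $x(t)=\|\vecu(t+\delta)-\vecu(t)\|_Y$ satisfies
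\[
x(t)\le C\delta t^{-\alpha}+C\int_0^t(t-s)^{-\alpha}x(s)\dd s .
\]
The singular Gronwall inequality \cite[Lemma~7.1.1]{Hen} gives $x(t)\le C\delta t^{-\alpha}$. Hence $\|f(t+\delta)-f(t)\|\le C\delta t^{-\alpha}$. Summing over fine partitions of $[s,t]$ proves the claim for $s>0$, and the case $s=0$ follows by continuity.
\end{proof}

The last lemma deals with the nonlinearity for both methods.

\begin{lemma}\label{lem:close}
Let $\epsilon_1,\epsilon_2\ge0$ and $e_0=0$. Suppose that, whenever $t_n\le\tmax$ and $\|e_j\|_Y\le R$ for all $j<n$, the approximation $\vecu_n\in Y$ is defined and
\[
\|e_n\|_Y\le\epsilon_1t_n^{-\alpha}+\epsilon_2+C\tau\sum_{j=1}^{n-1}t_{n-j}^{-\alpha}\|e_j\|_Y,\qquad
\|e_n\|\le\epsilon_1+\epsilon_2+C\tau\sum_{j=1}^{n-1}\|e_j\|_Y .
\]
If $\epsilon_1\tau^{-\alpha}+\epsilon_2$ is sufficiently small, then for all $0<t_n\le\tmax$
\[
\|e_n\|_Y\le C(\epsilon_1t_n^{-\alpha}+\epsilon_2),\qquad\|e_n\|\le C(\epsilon_1+\epsilon_2).
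\]
\end{lemma}

\begin{proof}
We use the discrete Gronwall inequality \cite[Lemma~2.15]{HO10}: if $\theta\in[0,1)$ and $0\le x_k\le\epsilon t_k^{-\theta}+C\tau\sum_{j=1}^{k-1}t_{k-j}^{-\alpha}x_j$ for $t_k\le t_n\le\tmax$, then $x_n\le C\epsilon t_n^{-\theta}$.

Suppose that $\|e_j\|_Y\le R$ for $j<n$. By superposition of the cases $\theta=\alpha$ and $\theta=0$, we obtain the asserted bound on $\|e_n\|_Y$, with a constant independent of $n$. By the smallness assumption this bound is at most $R$, so the induction continues. Inserting the bound into the second hypothesis gives the estimate in $X$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:Lie} and~\ref{thm:mod}}\label{sec:proof}

In both proofs we first estimate the error for the linear problem with the exact forcing $f$, and then apply Lemma~\ref{lem:close}. We take one weight $\omega$ for (H2) and (H3), and put $I_j=[t_j,t_{j+1})$ and $\omega_j=\int_{I_j}\omega$. Then $f$ varies by at most $\omega_j$ on the closure of $I_j$, and
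\begin{equation}\label{eq:weight}
\sum_{j=0}^{n-1}t_{n-j}^{-\alpha}\omega_j\le\int_0^{t_n}(t_n-s)^{-\alpha}\omega(s)\dd s\le Ct_n^{-\alpha}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:Lie}]
As long as the method is defined,
\begin{equation}\label{eq:err}
e_n=d_n+\tau\sum_{j=1}^{n-1}\TT^{n-j}\big(f(t_j)-\calF^j\big),\qquad
d_n:=\vecu(t_n)-\TT^n\vecu_0-\tau\sum_{j=0}^{n-1}\TT^{n-j}f(t_j).
\end{equation}
Let $d_n^w$ and $d_n^v$ be the coordinates of $d_n$.

(i) \emph{The surface part.} We have
\[
d_n^v=\sum_{j=0}^{n-1}\int_{I_j}\Big[\big(S(t_n-s)-S(t_{n-j})\big)f_2(s)+S(t_{n-j})\big(f_2(s)-f_2(t_j)\big)\Big]\dd s .
\]
The first term in the bracket equals $-\int_{t_n-s}^{t_{n-j}}S(r)Bf_2(s)\dd r$, so its $W$-norm is at most $C\tau(t_n-s)^{-\alpha}\omega(s)$. The $W$-norm of the second is at most $Ct_{n-j}^{-\alpha}\omega_j$. By \eqref{eq:weight}, $\|d_n^v\|_W\le C\tau t_n^{-\alpha}$.

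(ii) \emph{The bulk part.} Put $\zeta=f_1-D_0f_2$. By \eqref{eq:calT} and \eqref{eq:Tk}, $d_n^w=\delta_1+\delta_2+\delta_3$ with
\begin{align*}
\delta_1&=\sum_{j=0}^{n-1}\int_{I_j}\Big[T_0(t_n-s)\big(\zeta(s)-\zeta(t_j)\big)+V_{n-j}\big(f_2(s)-f_2(t_j)\big)\Big]\dd s,\\
\delta_2&=\sum_{j=0}^{n-1}r_{n-j}\zeta(t_j),\\
\delta_3&=-\big(H(t_n)-H_n\big)Bv_0-\sum_{j=0}^{n-1}\int_{I_j}\big(H(t_n-s)-H_{n-j}\big)Bf_2(s)\dd s .
\end{align*}
Lemma~\ref{lem:kernel}(a) and \eqref{eq:weight} give $\delta_1=O_U(\tau t_n^{-\alpha})$. From \eqref{eq:Abel}, \eqref{eq:rho} and \eqref{eq:weight} we obtain
\[
\delta_2=\rho_1\zeta(t_n)+O_U(\tau t_n^{-\alpha}).
\]
For $s\in I_j$ we have $t_{n-j-1}<t_n-s\le t_{n-j}$. Thus Lemma~\ref{lem:kernel}(c), \eqref{eq:weight} and \eqref{eq:Bv} yield
\[
\delta_3=-\rho_1D_0Bv(t_n)+O_U(\tau t_n^{-\alpha}).
\]
Since $\zeta-D_0Bv=g$, we arrive at
\begin{equation}\label{eq:lead}
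d_n^w=\rho_1g(t_n)+O_U(\tau t_n^{-\alpha}).
\end{equation}

(iii) \emph{Conclusion.} By \eqref{eq:compat}, Lemma~\ref{lem:quad} applies to $G(s)=T_0(s)g(t_n)$ with $Z=U$ and $\theta=\sigma$. It gives $\|\rho_1g(t_n)\|_U\le C\tau^{1-\sigma}$. Hence
\[
\|d_n\|_Y\le C\big(\tau t_n^{-\alpha}+\tau^{1-\sigma}\big).
\]
Steps (i) and (ii) for the triple $(E,F,0)$, together with $\|\rho_1\|_{E\to E}\le C\tau$, give $\|d_n\|\le C\tau$. By \eqref{eq:err}, (H1) and Lemma~\ref{lem:kernel}, the hypotheses of Lemma~\ref{lem:close} hold with $\epsilon_1=C\tau$ and $\epsilon_2=C\tau^{1-\sigma}$. Since $\epsilon_1\tau^{-\alpha}+\epsilon_2\to0$ as $\tau\to0$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
(a) By Lemma~\ref{lem:reg} we may assume (H2). Let $f^\tau=f(t_j)$ on $I_j$. Let $\tilde\vecu$ be the function given by \eqref{eq:voc} with $f^\tau$ in place of $f$. Let $\hat\vecu_n$ be the result of \eqref{eq:mod} with $f^\tau$ in place of $\Phi_n$ and with $\hat\vecu_0=\vecu_0$. Lemma~\ref{lem:kernel} and \eqref{eq:weight} give
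\[
\|\vecu(t_n)-\tilde\vecu(t_n)\|_Y\le C\tau t_n^{-\alpha}.
\]
The surface step is exact for this forcing, so $\hat v_n=\tilde v(t_n)$. Between the grid points,
\[
\dot{\tilde v}(s)=\sum_{t_i<s}S(s-t_i)y_i,\qquad y_0=Bv_0+f_2(0),\qquad y_i=f_2(t_i)-f_2(t_{i-1})\quad(i\ge1).
\]
The bulk step is formula \eqref{eq:w} for $\tilde w$, with $\dot{\tilde v}$ replaced on each $I_j$ by its mean value. Therefore
\[
\hat w_n-\tilde w(t_n)=\sum_{i=0}^{n-1}\big(H(t_{n-i})-\bar H_{n-i}\big)y_i .
\]
For $1\le i\le n-1$ we have $\|y_i\|\le\omega_{i-1}$ and $t_{n-i}\ge t_{n-i+1}/2$. So this sum is $O_U(\tau t_n^{-\alpha})$, by Lemma~\ref{lem:kernel}(b) and \eqref{eq:weight}. Thus $\|\vecu(t_n)-\hat\vecu_n\|_Y\le C\tau t_n^{-\alpha}$, and likewise $\|\vecu(t_n)-\hat\vecu_n\|\le C\tau$.

The difference $\hat\vecu_n-\vecu_n$ satisfies the recursion of Lemma~\ref{lem:stab} with $\mu=0$ and $\Psi=f(t_j)-\calF^j$ on $I_j$. By (H1), Lemma~\ref{lem:close} applies with $\epsilon_1=C\tau$ and $\epsilon_2=0$.

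(b) Let $\Lambda_n^*$ interpolate the exact $v$ at $t_{n-p},\dots,t_n$. Subtract \eqref{eq:mod} from the variation of constants formula for $v$ and from \eqref{eq:w}, both taken over $I_{n-1}$. This shows that $(e_n)$ satisfies the recursion of Lemma~\ref{lem:stab} with
\[
\Psi=f-\Phi_n-\big(D_0(\dot v-\dot\Lambda_n^*),\,0\big)\quad\text{on }I_{n-1}.
\]
As long as the preceding approximations lie in $\Sigma$, the standard interpolation error bounds and (H1) give
\[
\mu\le C\tau^p,\qquad \eta_i\le C\tau^p+C\sum_{j=i-p}^{i-1}\|e_j\|_Y .
\]
For $i-p\le j<i\le n$ we have $t_{n+1-i}\ge t_{n-j}/p$. Hence Lemma~\ref{lem:stab}, used for $Y$ and for $X$, yields the hypotheses of Lemma~\ref{lem:close} for $n\ge p$, with $\epsilon_1=C\tau^p$ and $\epsilon_2=0$. For $n<p$ they hold by the assumption on the starting values.
\end{proof}

\section{Sharpness of the estimates}\label{sec:sharp}

The lower bounds involve the function $\Theta(x)=x/(\ee^x-1)$, with $\Theta(0)=1$. It satisfies
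\begin{equation}\label{eq:Theta}
\frac{x}{2+x}\le1-\Theta(x)\le\min\Big\{1,\frac x2\Big\},\qquad x\ge0 .
\end{equation}
For a self-adjoint operator $a\ge0$ we write $\Theta_a=\Theta(\tau a)$.

\subsection{Bounded feedback}

Let $F=\ell^2$, $B=-b$ with $b=\operatorname{diag}(1,2,3,\dots)$, and $E=L^2(0,\pi/2;F)$. Let $A_m=\partial_x^2$ on $\{u\in H^2(0,\pi/2;F):u'(\pi/2)=0\}$, and let $Lu=u(0)$. Conditions (i)--(iii) hold, and $D_0y$ is the constant function with value $y$.

\begin{proposition}\label{prop:sharp}
Let $y\in F$, and consider either
\begin{enumerate}
\item[(a)] $\calF=0$ and $\vecu_0=(D_0y,y)$, or
\item[(b)] $\calF=(0,y)$ and $\vecu_0=(D_0b^{-1}y,b^{-1}y)$.
\end{enumerate}
Then the Lie splitting with $\tau=1/n$ satisfies
\[
\liminf_{n\to\infty}\tau^{-1}\|\vecu(1)-\vecu_n\|\ge c\|By\|,
\]
where $\|By\|=\infty$ if $y\notin\dom(B)$.
\end{proposition}

Thus order one is optimal in Theorem~\ref{thm:Lie}. Moreover, $\dom(B)$ cannot be replaced by a larger space either in (H2) or in (H3).

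\begin{proof}
The bounded operator $\Pi u=\int_0^{\pi/2}u(x)\sin x\dd x$ from $E$ to $F$ satisfies $\Pi D_0=I$ and $\Pi T_0(t)=\ee^{-t}\Pi$. In case (a),
\[
\Pi(w(1)-w_n)=b\sum_{j=1}^n\int_{t_{j-1}}^{t_j}\big(\ee^{-(1-s)}\ee^{-sb}-\ee^{-t_{n+1-j}}\ee^{-t_jb}\big)y\dd s .
\]
On the $j$th interval, $\ee^{-(1-s)}\ge\ee^{-t_{n+1-j}}\ge\ee^{-1}$. So the diagonal multiplier acting on $y$ is at least
\[
\ee^{-1}b\sum_{j=1}^n\int_{t_{j-1}}^{t_j}(\ee^{-sb}-\ee^{-t_jb})\dd s=\ee^{-1}(1-\ee^{-b})(1-\Theta_b).
\]
In case (b) the exact solution is stationary, with $w=0$. The first line of \eqref{eq:Lie} gives $y-bv_j=(1-\ee^{-t_jb})(1-\Theta_b)y$. Hence
\[
\Pi(w(1)-w_n)=\tau\sum_{j=1}^n\ee^{-t_{n+1-j}}(1-\ee^{-t_jb})(1-\Theta_b)y ,
\]
and this multiplier is at least $\ee^{-2}(1-\Theta_b)$.

In both cases $\|e_n\|\ge c\|(1-\Theta_b)y\|$. Since $\tau^{-1}(1-\Theta(\tau k))\to k/2$ for each $k$, Fatou's lemma finishes the proof.
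\end{proof}

\begin{remark}
The range $\alpha<1$ cannot be extended to $\alpha=1$. In the same spaces take $W=\dom(B)$ and $\calF=(0,4Bv)$, so that $\dot v=5Bv$. For $\tau=1/n$, each step of \eqref{eq:Lie} multiplies the $n$th coordinate of the surface variable by $-3/\ee$. For \eqref{eq:mod} with $p=1$ the factor is $5/\ee-4$. Both factors have modulus greater than one. So both methods diverge for $v_0=(k^{-m})_{k\ge1}$, however large $m$ is.
\end{remark}

\subsection{Dynamic boundary conditions}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
The functions $f_1=\dot u-\Delta u$ and $f_2=\dot v-\Delta_\Gamma v$ are smooth, so (H1)--(H3) hold with $\alpha=3/4$. We use Green's formula
\begin{equation}\label{eq:Green}
\langle\partial_\nu x,\phi\rangle=\langle\Delta x,D_0\phi\rangle+\langle x|_\Gamma,\partial_\nu D_0\phi\rangle,\qquad x\in H^2(\Omega),\ \phi\in C^\infty(\Gamma).
\end{equation}

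(i) \emph{Upper bounds.} The function $g=f_1-D_0\dot v$ is smooth, and its trace is $-\Delta u|_\Gamma$. Hence
\[
g=g^0-D_0(\Delta u|_\Gamma),\qquad g^0\text{ bounded in }\dom(A_0).
\]
The part $g^0$ satisfies \eqref{eq:compat} for every $\sigma\in[0,\alpha]$. If $\Delta u|_\Gamma=0$, Theorem~\ref{thm:Lie} with $\sigma=0$ gives the first assertion.

In general, \eqref{eq:Green} shows that $A_0T_0(s)D_0$ is the adjoint of $\partial_\nu T_0(s)$. So its norm is at most $Cs^{-3/4}$. For $i=1,2$ it follows that
\[
\|A_0^iT_0(s)D_0\|_{F\to U}\le\|A_0^{i-1}T_0(s/2)\|_{E\to U}\,\|A_0T_0(s/2)D_0\|\le Cs^{-1/2-i}.
\]
Integrating the case $i=1$ over $(s,\infty)$ gives the same bound for $i=0$. Thus \eqref{eq:compat} holds with $\sigma=1/2$, and Theorem~\ref{thm:Lie} yields
\begin{equation}\label{eq:upper}
\epsilon:=\tau+\max_n\|e_n\|\le C\tau^{1/2},\qquad \tau\sum_n\|e_n\|_Y\le C\tau^{1/2}.
\end{equation}
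Moreover, the $\vecu_n$ are bounded in $Y$, and hence in $L^\infty$.

(ii) \emph{Summing the scheme.} Suppose now that $\Delta u|_\Gamma\not\equiv0$. Choose $t_*\in(0,\tmax]$ such that
\[
z=\int_0^{t_*}\Delta u\dd t\qquad\text{has trace }\phi\ne0 .
\]
Put $\chi=D_0\phi$, $a=-A_0$, $b=-B$ and $m=\lfloor t_*/\tau\rfloor$. Define
\[
\bar u=\tau\sum_{n=1}^mu_n,\qquad \bar v=\tau\sum_{n=1}^mv_n,\qquad \bar w=\bar u-D_0\bar v,\qquad \bar F_i=\tau\sum_{n=0}^{m-1}\calF_i^n ,
\]
and
\[
\xi=\bar F_2-(v_m-v_0),\qquad \xi_*=\int_0^{t_*}(f_2-\dot v)\dd t=b\int_0^{t_*}v\dd t,\qquad\beta=\xi-\xi_* .
\]
By the spectral theorem, a recursion $x_n=\ee^{-\tau a}(x_{n-1}+\tau G_n)$ implies
\[
\tau ax_n=\Theta_a\big(\tau G_n-(x_n-x_{n-1})\big),
\]
and the same holds for $b$. We apply this to both lines of \eqref{eq:Lie} and sum over $n$. The result is
\begin{equation}\label{eq:summed}
b\bar v=\Theta_b\xi,\qquad a\bar w=\Theta_a\big(\bar F_1-(u_m-u_0)-D_0(I-\Theta_b)\xi\big).
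\end{equation}
The functions $f_\Omega$ and $f_\Gamma$ are Lipschitz on the range of the exact and numerical solutions, and $\partial_\nu u_n$ is bounded in $F$. Comparing sums with integrals, we therefore get
\begin{equation}\label{eq:compare}
\begin{gathered}
\bar v=\int_0^{t_*}v\dd t+O_F(\epsilon),\qquad \bar F_1-(u_m-u_0)=-z+O_E(\epsilon),\\
\beta=-\partial_\nu\Big(\bar u-\int_0^{t_*}u\dd t\Big)+O_F(\epsilon).
\end{gathered}
\end{equation}
In particular, $\|\beta\|\le C\tau^{1/2}$ by \eqref{eq:upper}.

(iii) \emph{Testing the two equations.} The function $\phi$ is smooth. So \eqref{eq:Theta}, \eqref{eq:compare} and the first identity in \eqref{eq:summed} give
\[
\langle\beta,\phi\rangle=\langle\xi,(I-\Theta_b)\phi\rangle+\Big\langle\bar v-\int_0^{t_*}v\dd t,\,b\phi\Big\rangle=O(\epsilon).
\]
Next apply \eqref{eq:Green} to $x=\bar u-\int_0^{t_*}u\dd t$. Here $\Delta x=-a\bar w-z$ and $x|_\Gamma=O_F(\epsilon)$. With \eqref{eq:compare} we obtain
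\[
\langle a\bar w+z,\chi\rangle=\langle\beta,\phi\rangle+O(\epsilon)=O(\epsilon).
\]
On the other hand, $\xi_*$ is smooth, so $(I-\Theta_b)\xi_*=O_F(\tau)$. The second identity in \eqref{eq:summed} thus gives
\[
a\bar w+z=(I-\Theta_a)z-\Theta_aD_0(I-\Theta_b)\beta+O_E(\epsilon).
\]
The contractions $\Theta_a$ and $\Theta_b$ tend strongly to the identity as $\tau\to0$. Hence
\[
|\langle\Theta_aD_0(I-\Theta_b)\beta,\chi\rangle|\le\|\beta\|\,\|(I-\Theta_b)D_0^*\Theta_a\chi\|=o(\tau^{1/2}).
\]
Altogether,
\begin{equation}\label{eq:key}
\langle(I-\Theta_a)z,\chi\rangle\le C\epsilon+o(\tau^{1/2}).
\end{equation}

(iv) \emph{The left side of \eqref{eq:key} is at least $c\tau^{1/2}$.} Let $\lambda^2=\langle(I-\Theta_a)z,z\rangle$ with $\lambda\ge0$, and let $y=(I+\frac\tau2a)^{-1}z\in\dom(A_0)$. The lower bound in \eqref{eq:Theta} gives
\[
\lambda^2\ge\langle z-y,z\rangle=\|z-y\|^2+\tfrac\tau2\|\nabla y\|^2 .
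\]
The trace of $z-y$ is $\phi$. By the trace inequality,
\[
0<\|\phi\|^2\le C\|z-y\|\,\|z-y\|_{H^1}\le C\big(\lambda+\lambda^2\tau^{-1/2}\big).
\]
Therefore $\lambda\ge c\tau^{1/4}$.

Since $\chi-z\in H^1_0(\Omega)$, the upper bound in \eqref{eq:Theta} gives
\[
\langle(I-\Theta_a)(\chi-z),\chi-z\rangle\le\tfrac\tau2\|\nabla(\chi-z)\|^2\le C\tau .
\]
The Cauchy--Schwarz inequality for the nonnegative operator $I-\Theta_a$ now shows, for small $\tau$,
\[
\langle(I-\Theta_a)z,\chi\rangle\ge\lambda^2-C\lambda\tau^{1/2}\ge\tfrac12\lambda^2\ge c\tau^{1/2}.
\]
By \eqref{eq:key} we conclude that $\epsilon\ge c\tau^{1/2}$ for small $\tau$, which is the asserted lower bound.
\end{proof}

\begin{remark}
The test problem of \cite[Section~5.2]{CFK} has the solution $u=\ee^{-t}x_1^2x_2^2$ on the unit disc. Here $\Delta u=2\ee^{-t}$ on $\Gamma$, so \eqref{eq:Lie} has order exactly $1/2$ for it. This statement is about the method in the function spaces, with the exact normal derivative. The first-order behaviour reported in \cite{CFK} was observed on finite element meshes. On a fixed mesh the method is a consistent one-step scheme for an ordinary differential equation, and so it has order one as $\tau\to0$. We have not repeated those computations. Theorem~\ref{thm:dyn} shows that a first-order error constant cannot be uniform in the mesh, for any spatial discretisation that converges to \eqref{eq:Lie} at fixed $\tau$.
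\end{remark}

\end{document}
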